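\documentclass{article}
\usepackage[a4paper,total={150mm,225mm},top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqm}{\mathbb F_{q^m}}
\newcommand{\KK}{\mathbb K}
\newcommand{\Amb}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\bm R}
\newcommand{\bC}{\bm C}
\newcommand{\bE}{\bm E}
\newcommand{\bA}{\bm A}
\newcommand{\bU}{\bm U}
\newcommand{\bP}{\bm P}
\newcommand{\bp}{\bm p}
\newcommand{\bt}{\bm t}
\newcommand{\be}{\bm e}
\newcommand{\bh}{\bm h}
\newcommand{\by}{\bm y}
\newcommand{\bd}{\bm\delta}
\newcommand{\cC}{\mathcal C}
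\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Decoding Interleaved Linearized Reed--Solomon Codes\\ up to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $s$-interleaved linearized Reed--Solomon (ILRS) codes over $\Fqm$ with fixed extension degree $m$ can be decoded from random sum-rank errors up to the information-theoretic limit in polynomial time. This holds in every characteristic, for every interleaving order and for all code locators, and the failure probability is exponentially small. For rate $R$ and blocks of length $m$, the normalized decoding radius grows from the value $\frac{s}{s+1}(1-R)$ of Bartz and Puchinger to at least the smaller root $\tau$ of $(1-\tau)(1-\tau/s)=R$. For $s=1$ this root is $1-\sqrt R$.

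The decoder has no root-finding step. It differentiates a minor of an interpolation matrix with respect to the received word and obtains a dual codeword that locates error-free columns.

We also show that the result does not extend to arbitrary errors: for even $m$, every such code with blocks of length $m$ has exponentially large lists at any constant relative distance beyond half the minimum distance. Our running time is exponential in $m^2$, so Gabidulin codes are not covered.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the sum-rank metric, a word is split into $\ell$ blocks, each block is read as a matrix over $\Fq$, and the weight is the sum of the ranks of these matrices. Blocks with one column give the Hamming metric, and a single block gives the rank metric. Linearized Reed--Solomon (LRS) codes~\cite{MP18,Caruso} play the role of Reed--Solomon and Gabidulin codes in this metric. An LRS code of length $n$ and dimension $k$ has minimum distance $n-k+1$, and errors of weight up to $(n-k)/2$ can be corrected efficiently~\cite{MPK19}.

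Stacking $s$ codewords gives an $s$-interleaved LRS (ILRS) code. Bartz and Puchinger~\cite{BP} proved that a uniformly random error of sum-rank weight
\begin{equation}\label{eq:BP}
t\le \tfrac{s}{s+1}(n-k)
\end{equation}
can be corrected efficiently with high probability. A count of errors and syndromes leaves room for a larger radius. This paper closes the gap for codes with many small blocks.

\subsection{Related Results}

The radius~\eqref{eq:BP} goes back to interleaved Reed--Solomon codes~\cite{BKY} and interleaved Gabidulin codes~\cite{LO}. It is also the radius of the Gao-like decoder for horizontally interleaved LRS codes~\cite{HB23}. Larger radii have been reached by changing the code, through folding~\cite{HB21} or by passing to subcodes~\cite{SYZ}, or by allowing exponential time~\cite{JBW}. The capacity of random sum-rank-metric codes is studied in~\cite{LBW}. For $m\ge2$, we know of no earlier polynomial-time decoder for full ILRS codes that exceeds~\eqref{eq:BP} by a constant fraction of $n$.

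Much more is known in the Hamming metric. Interleaved Reed--Solomon codes are decoded beyond~\eqref{eq:BP} in~\cite{CS,PR17}. Recently, Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ} list decoded Reed--Solomon codes of large characteristic up to capacity by interpolation with \emph{hidden derivatives}; see also~\cite{Jer,HKS}. In small characteristic, lists below capacity can be superpolynomial~\cite{AGG,Zhu}.

Puchinger and Rosenkilde~\cite{PR21} found exponential lists above the Johnson radius for a large class of LRS codes. For certain families with a constant number of blocks they found them above half the minimum distance, as Raviv and Wachter-Zeh~\cite{RW} had done for Gabidulin codes.

\subsection{Our Techniques \& Contributions}

For an error whose $i$-th block has $n_i$ columns and rank $t_i$, put
\begin{equation}\label{eq:Phi}
\Phi_s(\bt):=\sum_{i=1}^{\ell}(n_i-t_i)\Big(1-\frac{t_i}{sm}\Big),
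\qquad
\Phi_s^*(t):=\min_{t_1+\dots+t_\ell=t}\Phi_s(\bt),
\end{equation}
where the minimum is over integers $0\le t_i\le n_i$. Theorem~\ref{thm:main} corrects random errors whenever $\Phi_s(\bt)\ge k+\eps m\ell$. Only the error values must be random; their row spaces may be arbitrary. The decoder runs in polynomial time for fixed $\eps$ and $m=O(\sqrt{\log\ell})$. By Proposition~\ref{prop:converse}, no decoder can correct a random error of weight $t$ if $\Phi_s^*(t)\le k-\eps m\ell$. Theorem~\ref{thm:lists} shows that, for even $m$, polynomial-time list decoding of arbitrary errors essentially stops at half the minimum distance. Table~\ref{tab:overview} lists these results.

\begin{table}[ht]
\caption{Decoding regions for ILRS codes. The cost in the second row is over $\Fqm$, with $\mathsf M(n)$ the cost of skew polynomial multiplication and $\omega$ the matrix multiplication exponent.}\label{tab:overview}
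\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
Errors & Region & Complexity & Reference\\ \hline\hline
arbitrary & $t\le\frac12(n-k)$ & polynomial & \cite{MPK19}\\
random & $t\le\frac{s}{s+1}(n-k)$ & $\widetilde O(s^\omega\mathsf M(n))$ & \cite{BP}\\ \hline
random & $\Phi_s^*(t)\ge k+\eps m\ell$ & $2^{O_\eps(m^2)}sn^6\log^2q$ & Thm.~\ref{thm:main}\\
random & $\Phi_s^*(t)\le k-\eps m\ell$ & impossible & Prop.~\ref{prop:converse}\\
arbitrary ($n_i=m$ even) & $t\ge\frac12(n-k)+\eps n$ & list size $q^{\Omega(n)}$ & Thm.~\ref{thm:lists}
\end{tabular}
\end{table}

The decoder is derived in three steps.

First, we write a codeword as the evaluation of a vector of ordinary polynomials, and we interpolate a polynomial in this vector and its derivatives. The use of hidden derivatives, the weighted set of monomials and its count by simplex volumes are due to~\cite{BCPZZ} (see also~\cite{HKS}). We extend them from one polynomial passing through points to many polynomials passing through determinantal varieties.

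Second, we have to replace root finding, because one differential equation does not determine many unknown polynomials. We prove instead that the interpolation matrix \emph{loses rank} at every decodable word. One of its minors is therefore an efficiently computable nonzero polynomial that vanishes on all decodable words.

Third, we take the gradient of the lowest-order term of this minor at the received word. It is a dual codeword that annihilates the error in almost all blocks. Locating error-free positions with a dual vector is an idea of Coppersmith and Sudan~\cite{CS} and of Loidreau and Overbeck~\cite{LO}, and it is used in~\cite{BP}. There the vector solves a linear system. To control the failure probability we erase a random number of blocks, in the spirit of the pinning argument of~\cite{Mon}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[a,b]$ for the integers from $a$ to $b$, $p$ for the characteristic of $\Fq$, and $\KK$ for its algebraic closure. The $j$-th Hasse derivative $f^{[j]}$ is the coefficient of $T^j$ in $f(z+T)$. It obeys $(fg)^{[j]}=\sum_{i}f^{[i]}g^{[j-i]}$. The Schwartz--Zippel lemma says that a nonzero polynomial of degree $D$ vanishes at a uniformly random point with coordinates in a finite set $S$ with probability at most $D/|S|$.

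Let $\kappa_q:=\prod_{j\ge1}(1-q^{-j})^{-1}$. The number of $t$-dimensional subspaces of $\Fq^a$ lies between $q^{t(a-t)}$ and $\kappa_qq^{t(a-t)}$. A uniformly random matrix over $\Fq$ has full rank with probability at least $1/\kappa_q$. Since $\kappa_2<4$ and $\kappa_q^{-1}\ge1-\frac1{q-1}$, we have
\begin{equation}\label{eq:kappa}
\kappa_q^{\ell}\le4\qquad\text{for all }\ell<q.
\end{equation}

\subsection{Sum-Rank Metric}

Fix block lengths $1\le n_i\le m$ with sum $n$. A \emph{word} is a matrix $\bE=(\bE^{(1)}\mid\dots\mid\bE^{(\ell)})\in\Fqm^{s\times n}$. Using a basis of $\Fqm$ over $\Fq$, we view $\bE^{(i)}$ as an $sm\times n_i$ matrix over $\Fq$. The \emph{support} of $\bE$ is the tuple $\bU=(U_1,\dots,U_\ell)$ of the row spaces $U_i\subseteq\Fq^{n_i}$ of these matrices. Its \emph{rank partition} is $\bt=(\dim U_i)_i$, and its \emph{sum-rank weight} is $\sum_it_i$. We denote by $\cE_{\bU}$ the $\Fq$-vector space of words whose $i$-th block has its rows in $U_i$ for every $i$.

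\subsection{Skew Polynomials and ILRS Codes}

Let $\sigma$ generate the Galois group of $\Fqm/\Fq$, and let $\Fqm[x;\sigma]$ be the skew polynomial ring with $xa=\sigma(a)x$. For $a\in\Fqm^*$ put $\mathcal D_a(\beta):=\sigma(\beta)a$, and evaluate $f=\sum_jf_jx^j$ by $f(\beta)_a:=\sum_jf_j\mathcal D_a^j(\beta)$. The map $f\mapsto f(\cdot)_a$ is a ring homomorphism into the $\Fq$-linear endomorphisms of $\Fqm$.

Choose $a_1,\dots,a_\ell\in\Fqm^*$ with distinct norms $z_1,\dots,z_\ell\in\Fq^*$. By Hilbert's Theorem~90, this means that they lie in distinct conjugacy classes. In particular $\ell<q$. For each $i$ let $\bm\beta^{(i)}\in\Fqm^{n_i}$ have $\Fq$-linearly independent entries, the \emph{code locators}. The ILRS code $\cC_{s,k}$ consists of all words in which each of the $s$ rows has the form
\[
\big(f(\bm\beta^{(1)})_{a_1}\mid\dots\mid f(\bm\beta^{(\ell)})_{a_\ell}\big),\qquad f\in\Fqm[x;\sigma],\ \deg f<k .
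\]
Its rate is $R=k/n$. We use three known facts~\cite{MP18,MPK19}.
\begin{itemize}
\item[(F1)] Let $H_i\subseteq\Fq^{n_i}$ be subspaces with $\sum_i\dim H_i\le k$. For every word $\bR$ there is a codeword $\bC$ with $\bC^{(i)}\bm v^\top=\bR^{(i)}\bm v^\top$ for all $i$ and all $\bm v\in H_i$.
\item[(F2)] Every nonzero codeword has weight at least $n-k+1$.
\item[(F3)] For $s=1$, errors of weight at most $(n-k)/2$ can be corrected with $O(n^3)$ operations in $\Fqm$.
\end{itemize}

\subsection{Cost Model}

We count arithmetic operations in $\Fq$, and drawing a random element counts as one operation. Representations of $\Fqm$ and $\F_{q^2}$ are assumed to be given. Constants in $O_\eps(\cdot)$ depend on $\eps$ only.

\section{Decoding of ILRS Codes up to Capacity}\label{sec:decoding}

\subsection{Sum-Rank Error Channel and Its Capacity}

The channel outputs $\bR=\bC+\bE$ for a codeword $\bC\in\cC_{s,k}$. The decoder knows neither the support nor the rank partition of $\bE$. We state the main result first and prove it in Sections~\ref{ssec:comm}--\ref{ssec:proof}.

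\begin{theorem}[Decoding up to Capacity]\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $c=c(\eps)$ with the following property. Let $\cC_{s,k}$ be an ILRS code with $\ell\ge cm^2$ and $q\ge2^{cm^2}$. Let $\bC\in\cC_{s,k}$, and let $\bU$ be a support whose rank partition satisfies
\begin{equation}\label{eq:region}
\Phi_s(\bt)\ge k+\eps m\ell .
\end{equation}
Let $\bE$ be uniformly random among the words with support $\bU$. Then Algorithm~\ref{alg:main} with input $\bC+\bE$ returns $\bC$ with probability at least $1-q^{-\ell/c}$. It uses at most $2^{cm^2}sn^6(\log_2q)^2$ operations in $\Fq$.
\end{theorem}

Because $q>\ell$, both hypotheses on the code hold as soon as $\ell\ge2^{cm^2}$, and the cost is then at most $sn^7(\log_2q)^2$. This covers all sufficiently long codes with fixed $m$. Conditioning on the support gives the result for the channel of~\cite{BP}.

\begin{corollary}[Errors of Fixed Weight]\label{cor:weight}
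The conclusion of Theorem~\ref{thm:main} also holds if $\bE$ is uniformly random among the words of sum-rank weight $t$ and $\Phi_s^*(t)\ge k+\eps m\ell$.
\end{corollary}

This region is optimal up to the arbitrarily small gap $\eps$.

\begin{proposition}[Converse]\label{prop:converse}
Let $\bC$ be uniform in $\cC_{s,k}$, and let $\bE$ be independent of $\bC$ and uniform among the words of weight $t$. Every decoder recovers $\bC$ from $\bC+\bE$ with probability at most $4q^{-sm(k-\Phi_s^*(t))}$.
\end{proposition}

\begin{proof}
Let $\bt$ attain the minimum in~\eqref{eq:Phi}. At least $\kappa_q^{-\ell}q^{smt+\sum_it_i(n_i-t_i)}\ge\frac14q^{sm(n-\Phi_s^*(t))}$ words have this rank partition. There are $q^{smk}$ codewords, and all pairs $(\bC,\bE)$ are equally likely. For each of the $q^{smn}$ received words, a deterministic decoder is correct on at most one pair. This gives the bound, and averaging extends it to randomized decoders.
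\end{proof}

\subsection{A Commutative Description of the Code}\label{ssec:comm}

Set
\[
\gamma:=\eps/10,\qquad s':=\min\{s,\lceil1/\gamma\rceil\},\qquad M:=s'm,\qquad N:=Mm,\qquad K:=\lceil k/m+2\gamma\ell\rceil .
\]
Then $N=O_\eps(m^2)$. For large $c$ we have $\gamma\ell\ge1$, so~\eqref{eq:region} gives $mK\le k+3\gamma m\ell\le n$. In particular $K\le\ell$.

We locate the errors using only the first $s'$ rows $\bR'$ and $\bE'$ of $\bR$ and $\bE$, and the slightly larger code $\cC':=\cC_{s',mK}$. These live in the space $\Amb:=\prod_i\KK^{M\times n_i}$. Put $\cP:=\KK[z]_{<K}^N$. The next lemma expresses the familiar fact that $x^m$ is central; compare~\cite{Caruso}.

\begin{lemma}[Commutative Description]\label{lem:comm}
There are surjective linear maps $L_i:\Fq^N\to\Fq^{M\times n_i}$ such that the map
\[
\ev:\cP\to\Amb,\qquad \bP\mapsto\big(L_i\bP(z_i)\big)_{i},
\]
is injective and sends $\Fq[z]_{<K}^N$ onto $\cC'$.
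\end{lemma}

\begin{proof}
Put $z=x^m$. A skew polynomial of degree less than $mK$ is uniquely of the form $f=\sum_{j<m}u_j(z)x^j$ with $u_j\in\Fqm[z]_{<K}$. The operator $\mathcal D_{a_i}^m$ is multiplication by the norm $z_i$, so
\[
f(\bm\beta^{(i)})_{a_i}=\sum_{j<m}u_j(z_i)\,\mathcal D_{a_i}^j(\bm\beta^{(i)}).
\]
The right side is an $\Fq$-linear function of $(u_j(z_i))_j\in\Fqm^m$. It is surjective by (F1), since $n_i\le m$. Expanding over $\Fq$ commutes with evaluation at $z_i\in\Fq$, and doing so in all $s'$ rows defines $L_i$. The map $\ev$ is injective over $\Fq$ by (F2), and hence over $\KK$.
\end{proof}

\subsection{Interpolation Step}\label{ssec:interp}

Define
\[
d:=\big\lceil(8/\gamma)^{3/\gamma}\big\rceil,\quad W:=Nd^3,\quad b:=Nd^2\sum_{j=1}^d\frac1j,\quad B:=(1+2\gamma)b,\quad D:=BK+\gamma b\ell .
\]
We use variables $Y_{j,\alpha}$ with $j\in[0,d]$ and $\alpha\in[1,N]$. For an exponent vector $\be$ put $|\be|:=\sum e_{j,\alpha}$ and $\wt(\be):=\sum j\,e_{j,\alpha}$. Let
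\[
\cM:=\{\be:|\be|\le B,\ \wt(\be)\le W\},\qquad
\cQ:=\operatorname{span}_{\KK}\{z^aY^{\be}:\be\in\cM,\ a+K|\be|<D\}.
\]
Each $\be\in\cM$ allows at least $\gamma b\ell$ values of $a$. With $\Lambda:=\lceil3b^2|\cM|\rceil$ we thus have
\begin{equation}\label{eq:dimQ}
\gamma b\ell|\cM|\le\dim\cQ\le\Lambda\ell .
\end{equation}
Note that $B=O_\eps(m^2)$ and $|\cM|\le2^{B+(d+1)N}$, so $\Lambda=2^{O_\eps(m^2)}$. For large $c$, the hypotheses of Theorem~\ref{thm:main} therefore imply
\begin{equation}\label{eq:standing}
\gamma\ell\ge B,\qquad K>d,\qquad q\ge\max\{\Lambda^2,\,14\Lambda,\,2^{40/\gamma}\}.
\end{equation}

For $Q\in\cQ$ and a vector $\bp$ of $N$ polynomials or power series, let $Q[\bp]$ be the result of substituting $p_\alpha^{[j]}$ for $Y_{j,\alpha}$. For $t\in[0,n_i]$ put
\[
\rho_{i,t}:=(M-t)(n_i-t)\le N,\qquad \mu_{i,t}:=(\rho_{i,t}/N-\gamma)\,b .
\]
Here $\rho_{i,t}$ is the codimension of the variety of $M\times n_i$ matrices of rank at most $t$.

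\begin{definition}[Solution Space]\label{def:S}
For $\bR\in\Amb$, let $\cS(\bR)$ be the space of all $Q\in\cQ$ such that, for all $i$, all $t\in[0,n_i]$ and all $\bp\in\KK[[z-z_i]]^N$,
\begin{equation}\label{eq:local}
\rk\big(L_i\bp(z_i)-\bR^{(i)}\big)\le t\quad\Longrightarrow\quad\ord_{z_i}Q[\bp]\ge\mu_{i,t}.
\end{equation}
\end{definition}

We will see that these conditions amount to few linear equations. This rests on the following count, which is proved in Appendix~\ref{app:count}.

\begin{lemma}[Number of Monomials]\label{lem:count}
Let $\Gamma\subseteq[1,N]$ have size $\rho>\gamma N$, and put $\mu=(\rho/N-\gamma)b$ and $|\be|_\Gamma:=\sum_{j}\sum_{\alpha\in\Gamma}e_{j,\alpha}$. Fewer than $\gamma|\cM|/(2N)$ exponent vectors satisfy
\begin{equation}\label{eq:target}
|\be|\le3B\qquad\text{and}\qquad\wt(\be)+|\be|_\Gamma\le W+\mu .
\end{equation}
\end{lemma}

\begin{lemma}[Interpolation Matrix]\label{lem:matrix}
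There is a matrix $\bA(\bR)$, whose entries are polynomials over $\Fq$ in the entries of $\bR$, with the following properties.
\begin{enumerate}
\item For every $\bR\in\Amb$, the right kernel of $\bA(\bR)$ is $\cS(\bR)$, and it is nonzero.
\item The matrix has at most $\Lambda\ell$ rows and columns. Each of its minors has degree at most $\Lambda$ in each block $\bR^{(i)}$.
\item It can be evaluated at a point over $\F_{q^2}$ with $2^{O_\eps(m^2)}\ell^2$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and $t$ with $\mu:=\mu_{i,t}>0$, since otherwise~\eqref{eq:local} is void. Put $T=z-z_i$. Choose linear coordinates on $\Fq^N$ in which $L_i$ is the projection onto the first $Mn_i$ coordinates. Consider the vectors of power series
\begin{equation}\label{eq:chart}
\bp=\left(\bR^{(i)}+\begin{pmatrix}\bm x_1&\bm x_1\bm x_2\\ \bm x_3\bm x_1&\bm x_3\bm x_1\bm x_2+T\bm x_4\end{pmatrix},\ \bm x_5\right).
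\end{equation}
Here $\bm x_1,\dots,\bm x_4$ are matrices over $\KK[[T]]$ of sizes $t\times t$, $t\times(n_i-t)$, $(M-t)\times t$ and $(M-t)\times(n_i-t)$, and $\bm x_5$ has $N-Mn_i$ entries. Together they have $N$ entries $x_1,\dots,x_N$. Let $\Gamma$ index the $\rho_{i,t}$ entries of $\bm x_4$.

\emph{It suffices to test these $\bp$.} Each of them satisfies the premise of~\eqref{eq:local}. Conversely, suppose that $L_i\bp(z_i)-\bR^{(i)}$ has rank at most $t$ and an invertible upper left $t\times t$ submatrix. Then the Schur complement of that submatrix in $L_i\bp-\bR^{(i)}$ vanishes at $T=0$, so $\bp$ has the form~\eqref{eq:chart}. The matrices of rank at most $t$ form an irreducible variety, in which those with such an invertible submatrix are dense. Each coefficient of $Q[\bp]$ is a polynomial in finitely many coefficients of $\bp$. Hence~\eqref{eq:local} holds for all $\bp$ once it holds for those in~\eqref{eq:chart}.

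\emph{The equations.} Write $X_{j,\alpha}$ for $x_\alpha^{[j]}$. By the product rule, $Q[\bp]=\widetilde Q(T,X)$ for a polynomial $\widetilde Q$ of degree at most $3B$ in $X$. Its coefficients are linear in $Q$ and have degree at most $B$ in $\bR^{(i)}$. The values $x_\alpha^{[j]}|_{T=0}$ can be chosen freely. By looking at the lowest power of $T$ in $\widetilde Q$, we see that~\eqref{eq:local} is equivalent to the vanishing of the coefficients of all monomials $T^aX^{\be}$ with $a<\mu$.

Give $T$ weight $-1$. Give $X_{j,\alpha}$ weight $j+1$ if $\alpha\in\Gamma$, and weight $j$ otherwise. Then
\[
(Tx_\alpha)^{[j]}=TX_{j,\alpha}+X_{j-1,\alpha}\qquad(\alpha\in\Gamma,\ X_{-1,\alpha}:=0)
\]
is homogeneous of weight $j$. By the product rule, so is the $j$-th derivative of every entry of $\bp$. The terms of $z=z_i+T$ have weight at most $0$. So every monomial $T^aX^{\be}$ of $\widetilde Q$ satisfies $\wt(\be)+|\be|_\Gamma-a\le W$. If $a<\mu$, then $\be$ satisfies~\eqref{eq:target}.

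Let $\bA(\bR)$ have one row for each $(i,t,a,\be)$ of this kind. For each $i$ there are at most $m\le N$ values of $t$ and at most $2b$ values of $a$. By Lemma~\ref{lem:count}, block $i$ contributes fewer than $\gamma b|\cM|$ rows. These rows depend only on $\bR^{(i)}$ and have degree at most $B$ in it. Together with~\eqref{eq:dimQ}, this proves the first two statements. For the third, expand the substitution in each $Y^{\be}$ once for every $(i,t)$, and then multiply repeatedly by $z_i+T$ modulo $T^{\lceil\mu\rceil}$.
\end{proof}

\subsection{Rank of the Interpolation Matrix}\label{ssec:rank}

For $\bP\in\cP$ and $\bR\in\Amb$ put $t_i=\rk(L_i\bP(z_i)-\bR^{(i)})$ and $\operatorname{ag}(\bP,\bR):=\frac1N\sum_i\rho_{i,t_i}$. Each block contributes a number between $0$ and $1$ to this agreement. We call $\bR$ \emph{close} if $\operatorname{ag}(\bP,\bR)\ge K+5\gamma\ell$ for some $\bP\in\cP$.

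We need two properties of the solution space. The first is
\begin{equation}\label{eq:vanish}
Q\in\cS(\bR)\ \text{ and }\ \operatorname{ag}(\bP,\bR)\ge K+4\gamma\ell\quad\Longrightarrow\quad Q[\bP]=0 .
\end{equation}
Indeed, $Q[\bP]$ has degree less than $D$. Counted with multiplicity, it has at least $\sum_i\mu_{i,t_i}\ge b(K+3\gamma\ell)\ge D$ roots, because $K\le\ell$.

For the second, let $Q^{\bP}$ arise from $Q$ by the substitution $Y_{j,\alpha}\mapsto Y_{j,\alpha}-P_\alpha^{[j]}(z)$. This is a linear automorphism of $\cQ$, and $Q^{\bP}[\bp]=Q[\bp-\bP]$. Definition~\ref{def:S} gives
\begin{equation}\label{eq:shift}
Q\in\cS(\bR)\quad\Longleftrightarrow\quad Q^{\bP}\in\cS(\bR+\ev\bP).
\end{equation}

\begin{lemma}[Rank Drop]\label{lem:drop}
Let $r$ be the maximal rank of $\bA$ on $\Amb$. If $\bR$ is close, then $\rk\bA(\bR)<r$.
\end{lemma}

\begin{proof}
Suppose that $\bR$ is close and $\rk\bA(\bR)=r$. By~\eqref{eq:shift} we may assume that $\operatorname{ag}(\bm0,\bR)\ge K+5\gamma\ell$. Pick a nonzero $Q_0\in\cS(\bR)$ and an $r\times r$ minor that is nonzero at $\bR$. Wherever this minor is nonzero, its rows span the row space of $\bA$. So Cramer's rule gives a rational map $\bd\mapsto Q_{\bd}$, regular at $\bd=\bm0$ with value $Q_0$, such that $Q_{\bd}\in\cS(\bR+\bd)$ on a Zariski neighborhood of $\bm0$.

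Choose a linear map $\Pi:\Amb\to\cP$ with $\Pi\circ\ev=\mathrm{id}$, and define
\[
g(\bd):=Q_{\bd-\ev\Pi\bd}\,[-\Pi\bd]\in\KK[z].
\]
The coefficients of $g$ are rational functions of $\bd$ that are regular at $\bm0$, so $g$ has a power series expansion in $\bd$. By~\eqref{eq:shift}, $g(\bd)=Q'[\bm0]$ for the element $Q'=(Q_{\bd-\ev\Pi\bd})^{\Pi\bd}$ of $\cS(\bR+\bd)$.

If $\bd$ has at most $B\le\gamma\ell$ nonzero blocks, then $\operatorname{ag}(\bm0,\bR+\bd)\ge K+4\gamma\ell$, and~\eqref{eq:vanish} gives $g(\bd)=0$. A monomial of degree at most $B$ involves at most $B$ blocks. Hence the expansion of $g$ has no term of degree at most $B$.

On the other hand, $g(\ev\bP)=Q_0[-\bP]$ is a polynomial of degree at most $B$ in the coefficients of $\bP$. It must therefore be zero, that is, $Q_0[\bP]=0$ for all $\bP\in\cP$. Since $K>d$, the derivatives of $\bP$ of orders $0,\dots,d$ take arbitrary values at any given point of $\KK$. Thus $Q_0=0$, a contradiction.
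\end{proof}

\subsection{Locating Error-Free Columns}\label{ssec:locate}

Let $F$ be a nonzero polynomial on $\Amb$ and let $\by\in\Amb$. The \emph{multiplicity} $\mult_{\by}F$ is the least degree of a term of $F(\by+\bd)$, regarded as a polynomial in $\bd$. The \emph{leading form} at $\by$ is the sum of the terms of this degree. For an affine subspace $\mathcal Z$ put $\mult_{\mathcal Z}F:=\min_{\by\in\mathcal Z}\mult_{\by}F$. The coefficients of $F(\by+\bd)$ are polynomials in $\by$, the Hasse derivatives of $F$. Their degrees in each block do not exceed those of $F$.

\begin{lemma}[Invariance of the Leading Form]\label{lem:leading}
Let $\cV\subseteq\Amb$ be a linear subspace with $\mult_{\by}F=\mult_{\by+\cV}F$. Then the leading form $G$ at $\by$ satisfies $G(\bd+\bm v)=G(\bd)$ for all $\bm v\in\cV$.
\end{lemma}

\begin{proof}
Put $\nu=\mult_{\by}F$. Choose linear coordinates $\bd=(\bm u,\bm v)$ with $\cV=\{\bm u=\bm0\}$, and write $F(\by+\bd)=\sum_{\bm j}\bm u^{\bm j}F_{\bm j}(\bm v)$. The multiplicity is at least $\nu$ at every point of $\by+\cV$, so $F_{\bm j}=0$ for $|\bm j|<\nu$. Hence the terms of degree $\nu$ involve only $\bm u$.
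\end{proof}

For $I\subseteq[1,\ell]$, let $\cV_I$ be the sum of $\ev(\cP)$ and the space of all elements of $\Amb$ that are zero outside the blocks in $I$. Adding a random element of $\cV_I$ to $\bR'$ adds a random codeword and erases the blocks in $I$. Let $\cE_i\subseteq\Amb$ be the space of elements that are zero outside block $i$ and whose rows in block $i$ lie in the $\KK$-span of $U_i$. The procedure is shown in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{\textsc{Capacity Decoder for ILRS Codes}}\label{alg:main}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\SetKwFor{Rep}{repeat}{times}{}
\Input{A received word $\bR\in\Fqm^{s\times n}$ and the gap $\eps$.}
\Output{A codeword of $\cC_{s,k}$ or ``decoding failure''.}
\tcp{Random points are uniform over $\F_{q^2}$. A trial ends if a step is undefined.}
\Rep{$\lceil\ell\log_2q\rceil$}{
Evaluate $\bA$ at a random point and select a nonsingular submatrix of maximal size. Let $F$ be the corresponding minor of $\bA(\cdot)$.\label{l:F}\\
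Draw $j$ uniformly from $[0,\lceil\gamma\ell\rceil-1]$, and then a uniform $j$-subset $I\subseteq[1,\ell]$.\label{l:I}\\
Draw $\by\in\bR'+\cV_I$ and $\bd\in\Amb$. Set $\nu\gets\ord_{\lambda=0}F(\by+\lambda\bd)$.\label{l:y}\\
For each unit vector $\bm1_\iota$ of $\Amb$, let $g_\iota(u)$ be the coefficient of $\lambda^\nu$ in $F(\by+\lambda(\bd+u\bm1_\iota))$.\label{l:g}\\
Let $w$ be the least positive exponent of $u$ in any $g_\iota$. Provided that $w$ is a power of $p$, let $h_\iota$ be the $w$-th root of the coefficient of $u^w$ in $g_\iota$.\label{l:h}\\
Expand $\bh=(h_\iota)_\iota$ in a basis of $\F_{q^2}$ over $\Fq$ and replace it by a nonzero component. Let $H_i\subseteq\Fq^{n_i}$ be the row space of $\bh^{(i)}$.\label{l:H}\\
Multiply each $\bR^{(i)}$ and $\bm\beta^{(i)}$ by a matrix whose columns are a basis of $H_i$. Decode the $s$ rows by (F3), and re-encode the messages to $\widehat\bC\in\cC_{s,k}$.\label{l:bmd}\\
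\lIf{the rank partition of $\bR-\widehat\bC$ satisfies~\eqref{eq:region}}{\Return $\widehat\bC$}\label{l:test}
}
\Return ``decoding failure''
\end{algorithm}

\begin{definition}[Pivotal Blocks]
Given $F$ and $I$, a block $i\notin I$ is \emph{pivotal} if
\[
\mult_{\bR'+\cV_I+\cE_i}F<\mult_{\bR'+\cV_I}F .
\]
The error $\bE$ is \emph{good} if, for $F$ and $I$ drawn in Lines~\ref{l:F} and~\ref{l:I}, the probability that more than $\gamma\ell$ blocks are pivotal is at most $1/5$.
\end{definition}

\begin{lemma}[Most Errors Are Good]\label{lem:good}
A uniformly random $\bE\in\cE_{\bU}$ is good with probability at least $1-\frac{10}{\gamma}q^{-\gamma^2\ell/40}$.
\end{lemma}

\begin{proof}
The blocks $\bE'_i$ of $\bE'$ are independent and uniform in the sets of $\Fq$-points of the spaces $\cE_i$. The polynomial $F$ is nonzero, has degree at most $\Lambda$ in each block, and is independent of $\bE$.

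\emph{One block.} Fix $F$, $I$, a block $i\notin I$, and all error blocks other than $\bE'_i$. The affine space $\mathcal Z=\bR'+\cV_I+\cE_i$ does not depend on $\bE'_i$. Some Hasse derivative $F'$ of order $\mult_{\mathcal Z}F$ does not vanish identically on $\mathcal Z$. So we can fix a point $\by_0\in\bR'-\bE'_i+\cV_I$ such that $\bm v\mapsto F'(\by_0+\bm v)$ is a nonzero polynomial on $\cE_i$. Its degree is at most $\Lambda$. Since $\by_0+\bE'_i\in\bR'+\cV_I$, block $i$ can be pivotal only if $F'(\by_0+\bE'_i)=0$. By the Schwartz--Zippel lemma, this has probability at most $\Lambda/q$.

\emph{A chain of blocks.} Put $J=\lceil\gamma\ell\rceil$. Fix $F$ and a permutation $\pi$ of $[1,\ell]$, and let $I_j=\{\pi(1),\dots,\pi(j)\}$. For $j\in[0,J-1]$, let $\xi_j$ be the indicator of the event that $\pi(j+1)$ is pivotal for $I_j$. It depends only on the error blocks outside $I_j$. Thus the error blocks outside $I_{j+1}$ determine $\xi_{j+1},\dots,\xi_{J-1}$, and given these blocks, $\xi_j=1$ has probability at most $\Lambda/q$. Hence any $a$ of the indicators are all $1$ with probability at most $(\Lambda/q)^a$. A union bound and~\eqref{eq:standing} give
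\[
\Pr\Big(\sum_j\xi_j\ge\frac{\gamma J}{10}\Big)\le2^J(\Lambda/q)^{\gamma J/10}\le q^{-\gamma J/40}\le q^{-\gamma^2\ell/40}.
\]

\emph{Averaging.} Now let $F$ be random as in Line~\ref{l:F}, and let $\pi$ be uniform. By Markov's inequality, all but a fraction $\frac{10}\gamma q^{-\gamma^2\ell/40}$ of the errors satisfy $\Pr_{F,\pi}(\sum_j\xi_j\ge\gamma J/10)\le\gamma/10$. For such an error, the mean of $\xi_j$ over $F$, $\pi$ and a uniform $j$ is at most $\gamma/5$. The set $I_j$ is distributed like $I$, and given $I_j$, the block $\pi(j+1)$ is uniform outside $I_j$. So the expected number of pivotal blocks is at most $\gamma\ell/5$. By Markov's inequality again, the error is good.
\end{proof}

\begin{lemma}[Success of a Trial]\label{lem:trial}
If~\eqref{eq:region} holds and $\bE\in\cE_{\bU}$ is good, then each trial of Algorithm~\ref{alg:main} finds $\widehat\bC=\bC$ with probability at least $1/2$.
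\end{lemma}

\begin{proof}
We first check that every word in $\bR'+\cV_I$ is close. If $s'<s$, then
\[
\Phi_s(\bt)-\Phi_{s'}(\bt)\le\sum_i\frac{t_i(n_i-t_i)}{s'm}\le\gamma m\ell .
\]
In all cases, therefore, $\frac1N\sum_i\rho_{i,t_i}=\Phi_{s'}(\bt)/m\ge k/m+9\gamma\ell$. Erasing the blocks in $I$ lowers the agreement by at most $\gamma\ell$. What remains is at least $k/m+8\gamma\ell\ge K+5\gamma\ell$.

Let $G$ be the leading form of $F$ at $\by$. If $G$ is not constant, write $G=G_1^{p^a}$ with $a$ maximal. As finite fields are perfect, the gradient $\nabla G_1$ is then a nonzero vector of polynomials. Consider the following events:
\begin{enumerate}
\item[(a)] $F$ is a minor of size $r$;
\item[(b)] $\mult_{\by}F=\mult_{\bR'+\cV_I}F$;
\item[(c)] $G(\bd)\ne0$ and $\nabla G_1(\bd)\ne\bm0$;
\item[(d)] at most $\gamma\ell$ blocks are pivotal.
\end{enumerate}
Under (a), Lemma~\ref{lem:drop} shows that $F$ vanishes on $\bR'+\cV_I$, so $G$ is not constant. Events (a)--(c) hold if four nonzero polynomials of degree at most $\Lambda\ell$ do not vanish at random points over $\F_{q^2}$. So all four events hold with probability at least $1-\frac15-4\Lambda\ell/q^2\ge\frac12$. Assume that they do.

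By (c), Line~\ref{l:y} finds $\nu=\deg G$, and hence $g_\iota(u)=G_1(\bd+u\bm1_\iota)^{p^a}$. Line~\ref{l:h} therefore finds $w=p^a$ and $\bh=\nabla G_1(\bd)\ne\bm0$. By (b) and Lemma~\ref{lem:leading}, $G$ is invariant under translation by $\cV_I$, and by $\cE_i$ for every non-pivotal $i\notin I$. The same is true for $G_1$. So $\bh$ is orthogonal to these spaces under the standard pairing on $\Amb$. The spaces are defined over $\Fq$, and thus the component chosen in Line~\ref{l:H} is orthogonal to them as well.

It follows that $H_i=0$ for $i\in I$, and that $H_i$ is orthogonal to $U_i$ for every non-pivotal $i\notin I$. After the multiplication in Line~\ref{l:bmd}, the error is confined to the pivotal blocks in all $s$ rows. Its weight is at most $\gamma m\ell$.

It remains to bound the new length $n':=\sum_i\dim H_i$. The pairing of $\bh$ with a word depends only on the products of its blocks with the vectors in the $H_i$, and it is nonzero for some word. If $n'\le mK$, then (F1) for $\cC'$ gives a codeword that is not orthogonal to $\bh$. This contradicts $\cC'\subseteq\cV_I$. Hence $n'>mK\ge k+2\gamma m\ell$.

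Evaluation is $\Fq$-linear, so each row in Line~\ref{l:bmd} is a word of an LRS code of length $n'$ and dimension $k$ with the original message, plus an error of weight less than $(n'-k)/2$. By (F3) we get $\widehat\bC=\bC$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{ssec:proof}

The last lemma shows that no wrong codeword passes the test in Line~\ref{l:test}. Its proof is in Appendix~\ref{app:unique}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $\bE$ be uniform in $\cE_{\bU}$. With probability at least $1-4(m+1)^\ell q^{-\eps\ell}$, there is no codeword $\widehat\bC\ne\bC$ for which the rank partition of $\bC+\bE-\widehat\bC$ satisfies~\eqref{eq:region}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:kappa}, a uniform element of $\cE_{\bU}$ has support exactly $\bU$ with probability at least $1/4$. So the exceptional probabilities in Lemmas~\ref{lem:good} and~\ref{lem:unique} grow by a factor of at most $4$ for the error in the theorem. Outside these exceptions, $\bC$ is the only codeword that passes Line~\ref{l:test}, and each trial independently finds it with probability at least $1/2$. The failure probability is thus at most
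\[
\tfrac{40}{\gamma}\,q^{-\gamma^2\ell/40}+16(m+1)^\ell q^{-\eps\ell}+q^{-\ell}.
\]
As $q\ge2^{cm^2}$ and $\ell\ge c$, this is at most $q^{-\ell/c}$ when $c$ is large in terms of $\eps$.

The cost of a trial is made up as follows.
\begin{itemize}
\item By Lemma~\ref{lem:matrix}, Line~\ref{l:F} and each evaluation of $F$ cost $2^{O_\eps(m^2)}\ell^3$ operations. The polynomial $F$ is never expanded.
\item Each polynomial in Lines~\ref{l:y} and~\ref{l:g} has degree at most $\Lambda\ell<q^2$ in $\lambda$ and at most $\Lambda$ in $u$. It is interpolated from $(\Lambda\ell+1)(\Lambda+1)$ values of $F$. There are at most $N\ell+1$ of them, which gives $2^{O_\eps(m^2)}\ell^5$ operations.
\item Each root in Line~\ref{l:h} is a power in $\F_{q^2}$ and costs $O(\log q)$ operations.
\item The remaining steps are linear algebra and $s$ calls of (F3). They cost $2^{O_\eps(m^2)}sn^3$ operations.
\end{itemize}
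Multiplying by the number of trials gives the stated bound.
\end{proof}

\subsection{Comparison to Previous Work}\label{ssec:compare}

Since $t_i(n_i-t_i)\le t_i(m-1)$, we have $\Phi_s^*(t)\ge n-\frac{s+1}{s}t+\frac{t}{sm}$. On the boundary of~\eqref{eq:BP} this exceeds $k$ by $t/(sm)$. So for fixed $s$, $m$ and $R<1$, Corollary~\ref{cor:weight} enlarges the radius of~\cite{BP} by $\Omega(n)$, whatever the block lengths are.

Now let all $n_i=m$, and put $\tau=t/n$. The summand in~\eqref{eq:Phi} is convex in $t_i$, so $\Phi_s^*(t)\ge n(1-\tau)(1-\tau/s)$. For every fixed $m$, we can therefore decode at each normalized radius below
\[
\tau_s(R):=\frac{s+1-\sqrt{(s-1)^2+4sR}}{2}=\frac{s}{s+1}(1-R)+\frac{\tau_s(R)^2}{s+1}.
\]
The exact threshold comes from interpolating the summand linearly between integers, and it can be larger. For $m=2$ it equals $\max\{\frac{2s}{2s+1}(1-R),\,1-\frac{2s}{2s-1}R\}$. Table~\ref{tab:radii} gives some values.

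\begin{table}[ht]
\caption{Normalized decoding radii for blocks of length $m$.}\label{tab:radii}
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|c|c|c}
$R$&$s$&Radius of~\cite{BP}&$\tau_s(R)$, every fixed $m$&Exact threshold, $m=2$\\ \hline
$1/2$&$1$&$0.250$&$0.293$&$0.333$\\
$1/2$&$2$&$0.333$&$0.382$&$0.400$\\
$1/10$&$1$&$0.450$&$0.684$&$0.800$\\
$1/10$&$2$&$0.600$&$0.829$&$0.867$
\end{tabular}
\end{table}

For $m=1$ we have $\Phi_s(\bt)=n-t$. Theorem~\ref{thm:main} then decodes Reed--Solomon codes from $n-k-\eps n$ errors with arbitrary positions and random values. In large characteristic, polynomial-time decoding at this radius already follows from~\cite{BCPZZ,Jer,HKS}. Our decoder also works in small characteristic, where list decoding up to capacity is impossible in general~\cite{AGG,Zhu}.

Within the region~\eqref{eq:BP}, the decoders of~\cite{BP} remain preferable. They are much faster and work for all $m$.

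\section{Limits of List Decoding}\label{sec:lists}

It is natural to ask whether Theorem~\ref{thm:main} extends to arbitrary errors with a list of polynomial size, as it does for $m=1$ in large characteristic. We show that it fails already for $m=2$. As in~\cite{RW}, we use maps that are linear over an intermediate field. The list consists of matrix polynomials with a common spectrum, a type of family that is classical in geometry~\cite{BNR}.

\begin{theorem}[Large Lists]\label{thm:lists}
Let $m$ be even and let $\cC_{s,k}$ be any ILRS code with $n_1=\dots=n_\ell=m$. Put $h_0=\lceil\ell/\log_2q\rceil$, and let $h\ge1$ be an integer with $2m(h+h_0)\le k$. Then some word has at least $\frac12q^{mh/2}$ codewords within sum-rank distance
\[
\tfrac12(n-k)+m(h+h_0+1).
\]
\end{theorem}

Since $q>\ell$, we have $h_0=o(\ell)$. For fixed even $m$, fixed positive rate and fixed $\eps>0$, there are thus lists of size $q^{\Omega(n)}$ at radius $\frac12(n-k)+\eps n$. In particular, for these codes and $s\ge2$, the exponential list size of the list decoder in~\cite{BP} cannot be avoided.

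Let $\F_0=\F_{q^{m/2}}$, $\xi=x^{m/2}$ and $z=\xi^2$. For $y\in\Fqm[z]$, let $y^*$ be obtained by applying $\sigma^{m/2}$ to the coefficients.

\begin{lemma}[Common Eigenvalues]\label{lem:square}
There is a nonzero $y\in\Fqm[z]$ of degree at most $2h_0$ such that $y(z_i)y^*(z_i)z_i$ is a square in $\F_0$, possibly zero, for every $i$.
\end{lemma}

\begin{proof}
If $q$ is even, take $y=1$. Otherwise let $\chi_0$ and $\chi$ be the quadratic characters of $\F_0$ and $\F_{q^{2m}}$. Take $y=\prod_{j=1}^{h_0}(z-\theta_j)(z-\theta_j^{q^m})$ with independent uniform $\theta_j\in\F_{q^{2m}}$. Then $y(z_i)y^*(z_i)$ is the norm of $\prod_j(z_i-\theta_j)$ to $\F_0$, and its character is $\prod_j\chi(z_i-\theta_j)$.

Weil's bound~\cite[Theorem~5.41]{LN} states that $|\sum_\theta\chi(f(\theta))|\le(\deg f-1)q^m$ for squarefree nonconstant $f\in\F_{q^{2m}}[\theta]$. For a nonempty set $S\subseteq[1,\ell]$, the mean of $\chi(\prod_{i\in S}(z_i-\theta))$ is therefore at most $\ell q^{-m}\le1/q$ in absolute value. Expanding the product gives
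\[
\mathbb E\prod_{i=1}^{\ell}\Big(1+\chi_0(z_i)\prod_j\chi(z_i-\theta_j)\Big)\ge1-(2^\ell-1)q^{-h_0}>0 .
\]
So for some choice of the $\theta_j$, no factor vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
It suffices to treat $s=1$, since the other rows can be set to zero. We work in the subring $\mathcal O=\Fqm[z]\oplus\Fqm[z]\xi$, whose center contains $\F_0[z]$. For $g=g_0+g_1\xi$ put $\bar g=g_0^*-g_1\xi$. Then
\[
g\bar g=\bar gg=g_0g_0^*-zg_1g_1^*\in\F_0[z].
\]
This norm is nonzero for $g\ne0$, because its two terms have degrees of different parity. Hence $\mathcal O\otimes_{\F_0[z]}\F_0(z)$ is a division algebra of dimension $4$ over $\F_0(z)$.

Put $w=y\xi$ with $y$ from Lemma~\ref{lem:square}. Then $w^2=yy^*z$ acts on block $i$ as $\lambda_i^2$ for some $\lambda_i\in\F_0$. So $(w-\lambda_i)(w+\lambda_i)$ acts as zero there. After changing the sign of $\lambda_i$ if necessary, $w-\lambda_i$ acts on block $i$ with $\Fq$-rank at most $m/2$.

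Let $q_0=|\F_0|$. There are $q_0^{4h}-1$ nonzero $g$ with $\deg g_0,\deg g_1<h$, and their norms take at most $q_0^{2h}-1$ values. So at least $q_0^{2h}$ of them have the same norm $\eta$. For these $g$ put $f_g:=gw\bar g$. Then $\deg_xf_g<2m(h+h_0)$, and
\begin{equation}\label{eq:conj}
f_g-\lambda_i\eta=g(w-\lambda_i)\bar g
\end{equation}
acts on block $i$ with rank at most $m/2$.

We count the distinct $f_g$. If $f_g=f_{g'}$, then $g^{-1}g'$ commutes with $w$. The element $w$ is not central, so its centralizer has dimension $2$ over $\F_0(z)$. Each fiber of $g\mapsto f_g$ thus lies in a plane over $\F_0(z)$. Every $g$ has four coordinates in $\F_0[z]_{<h}$, and one of them is not constant on this plane. Fixing its value, in one of $q_0^h$ ways, leaves an affine line. The norm is an anisotropic quadratic form, so it takes the value $\eta$ at most twice on that line. Each fiber therefore has at most $2q_0^h$ elements, and there are at least $q_0^h/2$ distinct $f_g$.

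Finally, put $\ell_0=\lfloor k/m\rfloor-2(h+h_0)\ge0$ and $Z=\prod_{i\le\ell_0}(z-z_i)$. The skew polynomials $Zf_g$ have degree less than $k$ and give $q_0^h/2$ or more distinct codewords. Let block $i$ of the received word be the evaluation of $Z\lambda_i\eta$ in that block. Each of these codewords agrees with it in the first $\ell_0$ blocks. By~\eqref{eq:conj}, the difference has rank at most $m/2$ in every other block. The distance is at most $(\ell-\ell_0)m/2\le\frac12(n-k)+m(h+h_0+1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

For fixed $m$, the threshold for correcting random sum-rank errors of weight $t$ in an ILRS code is $\Phi_s^*(t)=k$, and it can be approached in polynomial time. For fixed even $m$ and blocks of length $m$, the threshold for polynomial list size against arbitrary errors is asymptotically half the minimum distance.

\subsection{Remarks on Generality}

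Theorem~\ref{thm:main} does not restrict the characteristic, the interleaving order or the code locators. It does restrict $m$: the running time is polynomial in $n$ only for $m=O(\sqrt{\log n})$, and at least $cm^2$ blocks are needed. We prove no new decoding result for Gabidulin codes, where $\ell=1$. The constant $c(\eps)$ is very large, so the result is asymptotic and does not give a practical decoder.

\subsection{Outlook \& Future Work}

The main open problem is to pass the radius~\eqref{eq:BP} in time polynomial in $m$. Section~\ref{ssec:locate} suggests a route, since it needs little more than an efficiently computable nonzero polynomial that vanishes on the decodable words and has degree small compared to $q$ in each block. The list-decoding radius for odd $m\ge3$ also remains open.

\appendix

\section{Proofs from Section~\ref{sec:decoding}}

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

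\begin{proof}
Put $H=\sum_{j=1}^d1/j$, so that $b=Nd^2H=WH/d$. For positive weights $w_1,\dots,w_a$, the simplex $\{\bm u\in\mathbb R_{\ge0}^a:\sum w_ju_j\le X\}$ has volume $X^a/(a!\prod w_j)$. Comparison with unit cubes shows that its number of integer points is at least this volume and at most $(X+\sum w_j)^a/(a!\prod w_j)$.

\emph{Lower bound on $|\cM|$.} Consider the simplex $\wt(\bm u)\le W$ in the $dN$ coordinates with $j\ge1$. Its volume is
\[
V:=\frac{W^{dN}}{(dN)!\,(d!)^N}.
\]
At a uniform point of it, $u_{j,\alpha}$ has mean $W/(j(dN+1))$, so $|\bm u|$ has mean less than $b$. By Markov's inequality, the part with $|\bm u|\le(1+\gamma)b$ has volume at least $\gamma V/2$. Rounding down shows that this part contains at least $\gamma V/2$ integer points. Each can be combined with any exponents $(e_{0,\alpha})_\alpha$ of sum at most $\gamma b$. Hence
\begin{equation}\label{eq:lower}
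|\cM|\ge\frac\gamma2\,V\,\frac{(\gamma b)^N}{N!}.
\end{equation}

\emph{Coordinates of positive weight.} In the form $\wt(\be)+|\be|_\Gamma$, exactly $dN+\rho$ coordinates have positive weight. These weights have product $(d!)^N(d+1)^\rho$ and sum at most $N(d+1)(d+2)/2\le Nd^2$. Using $(dN+\rho)!\ge(dN)!\,(dN)^\rho$ and $\rho\le N$, the number of choices for these coordinates is at most
\[
\frac{(W+\mu+Nd^2)^{dN+\rho}}{(dN+\rho)!\,(d!)^N(d+1)^\rho}
\le V\left(\frac{W}{dN(d+1)}\right)^{\rho}\exp\!\left(\frac{(d+1)N(\mu+Nd^2)}{W}\right).
\]
The middle factor is at most $d^\rho$. Since $\mu=(\rho-\gamma N)d^2H$, $H\le1+\ln d$ and $H+1\le d$, the argument of the exponential is
\[
\Big(1+\frac1d\Big)\big((\rho-\gamma N)H+N\big)\le(\rho-\gamma N)\ln d+3N .
\]
So there are at most $V\mathrm e^{3N}d^{2\rho-\gamma N}$ choices.

\emph{Coordinates of weight zero.} The remaining $N-\rho$ coordinates have sum at most $3B$. Since $3B+N\le4b$ and $b\ge Nd^2$, the number of choices for them is at most
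\[
\frac{(4b)^{N-\rho}}{(N-\rho)!}\le\frac{(4b)^N}{N!}\Big(\frac N{4b}\Big)^\rho\le\frac{(4b)^N}{N!}\,d^{-2\rho}.
\]

Multiply the two bounds and divide by~\eqref{eq:lower}. As $d^\gamma\ge512/\gamma^3$ and $4\mathrm e^3<128$, the number of solutions of~\eqref{eq:target} divided by $|\cM|$ is at most
\[
\frac2\gamma\left(\frac{4\mathrm e^3}{\gamma d^{\gamma}}\right)^N<\frac2\gamma\Big(\frac{\gamma^2}4\Big)^N\le\frac2\gamma\cdot\frac{\gamma^2}{4N}=\frac{\gamma}{2N}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unique}}\label{app:unique}

\begin{proof}
Fix a support $\bU'$ with rank partition $\bt'$ and weight $t'$. Suppose that $\bC+\bE-\widehat\bC$ has support $\bU'$ for some codeword $\widehat\bC\ne\bC$. Then $\bE\in\cC_{s,k}+\cE_{\bU'}$, and $\widehat\bC-\bC$ is a nonzero codeword in $\cE_{\bU}+\cE_{\bU'}$. By (F2), this requires $\sum_i\dim(U_i+U_i')>n-k$.

For such a $\bU'$, apply (F1) to the orthogonal complements of the spaces $U_i+U_i'$. It shows that $\cC_{s,k}+\cE_{\bU}+\cE_{\bU'}$ is the space of all words. So the class of $\bE$ modulo $\cC_{s,k}+\cE_{\bU'}$ is uniformly distributed, and it is zero with probability at most $q^{-sm(n-k-t')}$.

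At most $4q^{\sum_it_i'(n_i-t_i')}$ supports have rank partition $\bt'$. Together they contribute at most $4q^{-sm(\Phi_s(\bt')-k)}$ to the probability. This is at most $4q^{-\eps\ell}$ if $\bt'$ satisfies~\eqref{eq:region}. Finally, there are at most $(m+1)^\ell$ rank partitions.
\end{proof}

\end{document}
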